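\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathtt V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\be}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
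\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Nets of standard subspaces by Wick rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the simply connected covering of the connected automorphism group of a symmetric tube domain, represented on a Hilbert space of vector-valued holomorphic functions. Neeb and \'Olafsson showed that evaluation in the boundary point $0$ generates a net of cyclic real subspaces on $G$ with the Bisognano--Wichmann property. We give a short elementary proof of their theorem. If $F$ is an entire vector for the dilation group, then a rotation by $\pi/2$ turns the boundary values of $F$ on the wedge into interior values of another element $\Phi$ of the Hilbert space. For each of the two subspaces to be identified, $F$ lies in the symplectic complement exactly when $\Phi$ is real on the imaginary cone. We also show that the duality relation in the theorem requires a twist, and we determine when the twist can be omitted.
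\end{abstract}

\tableofcontents

\section{Introduction}

A closed real subspace $\sV$ of a complex Hilbert space $\cH$ is {\it cyclic} if $\sV+i\sV$ is dense, {\it separating} if $\sV\cap i\sV=\{0\}$, and {\it standard} if it is both. A standard subspace is encoded by its modular group and its modular conjugation (Appendix~\ref{app}). In Algebraic Quantum Field Theory such subspaces come from two sources. One may prescribe the modular objects through an antiunitary representation of a symmetry group, as Brunetti, Guido and Longo do in \cite{BGL02}. Or one may smear a field with real test functions supported in a region. Theorems of Bisognano--Wichmann type (\cite{BW76}) say that the two constructions agree for wedge regions.

The main theorem of Neeb and \'Olafsson in \cite[Thm.~5.3]{NO21} is a result of this kind for a group $G$ acting on a symmetric tube domain $\cT$. Here $\cH$ consists of holomorphic functions on $\cT$, the field is the evaluation in $0\in\partial\cT$, the regions are open subsets of $G$, and the wedge is an open subsemigroup $S$. Their proof has four main ingredients:
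\begin{itemize}
\item the holomorphic extension of the representation to a complex Olshanski semigroup, and the action of this semigroup on distribution vectors;
\item the determination of the endomorphism semigroup of a standard subspace in \cite{Ne21,Ne22};
\item a KMS condition for distribution vectors, based on weak-$*$ holomorphic orbit maps;
\item the description of the reproducing kernel as the Laplace transform of a tempered operator-valued measure (\cite{HN01}), combined with the Dixmier--Malliavin Theorem.
\end{itemize}
Belti\c t\u a and Neeb have since developed the third item into a general theory (\cite{BN23}), which enters the construction of nets from crown domains in \cite{FNO23,BN25}. See \cite{Ne25} for a survey.

The proof given here needs none of these tools. Instead of showing that certain vectors belong to the prescribed standard subspace $\sV$, we compare the symplectic complements of $\sV$ and of the subspace $\sV(S)$ generated by test functions. Both are invariant under dilations, so it suffices to compare their entire vectors. For an entire vector, everything can be computed inside $\cT$, and the two membership conditions turn out to be the same. This gives both inclusions at once, without the Reeh--Schlieder property. That $S$ acts by endomorphisms of $\sV$ becomes a consequence. Apart from basic analysis, we only use textbook facts on euclidean Jordan algebras and standard subspaces.

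Two clauses of the theorem, as printed in the arXiv version of \cite{NO21}, need a correction. The duality relation $\sV(gS)'=\sV(gS^{-1})$ fails already for the Hardy space of the upper half plane. We prove that it always holds up to an explicit unitary twist, and we characterize the cases where it holds as printed. Further, the assertion that $\sV(G)$ is not standard has to exclude the trivial representation. All other assertions are proved as stated, without any assumption of irreducibility or of finite-dimensional values.

\medskip
\nin{\bf Earlier work:} Closest to our argument is the paper \cite{NOO21} by Neeb, \O rsted and \'Olafsson. It describes wedges as rotations by $\pi/2$ of totally real submanifolds of a tube, and it characterizes $\sV$ by rotated vectors fixed by the modular conjugation (\cite[Prop.~2.1]{NOO21}). Both ideas are used below. That paper also proves, starting from an operator-valued measure, that $\sV$ is generated by test functions on a wedge in the translation group, and it relates wedge duality to an integrality condition like the one in Theorem~\ref{thm:main}(c). Our contribution is the direct computation of the symplectic complement in Proposition~\ref{prop:wick}.

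The auxiliary arguments have classical models. Triangular decompositions as in Lemma~\ref{lem:S} are due to Koufany \cite{Ko95}; see also \cite{LL00,Ne22}. Lemma~\ref{lem:bd} adapts the usual treatment of holomorphic functions of polynomial growth (\cite[\S 3.1]{Ho83}), and Lemma~\ref{lem:RS} is the argument of Reeh and Schlieder \cite{RS61}. The first step in the proof of Theorem~\ref{thm:main}(e) is a form of \cite[Prop.~3.10]{Lo08}. Twisted duality is familiar from Fermi fields (\cite{BW76}); for nets of standard subspaces see \cite{MN21,MNO26}.

\medskip
\nin{\bf Content of this paper:} Section~\ref{sec:2} introduces the semigroup, the representation and the net. Section~\ref{sec:3} contains the Wick rotation argument, and the theorem is stated and proved in Section~\ref{sec:4}. We do not treat the results of \cite[\S\S 2,3]{NO21} on more general Lie groups.

\subsection*{Notation}
\begin{itemize}
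\item Scalar products are linear in the second argument. The {\it symplectic complement} of a real subspace $\sH\subseteq\cH$ is $\sH':=\{F\in\cH\colon \Im\la F,\sH\ra=\{0\}\}$. If $\sH$ is closed, then $\sH''=\sH$.
\item For a unitary representation $(U,\cH)$ of a Lie group $G$, the space $\cH^\infty$ of smooth vectors is topologized by the seminorms $\|\dd U(D)F\|$, where $D$ runs through the enveloping algebra. For $\phi\in C_c^\infty(G)$, the operator $U(\phi)=\int_G\phi(g)U(g)\,dg$ and its adjoint map $\cH$ continuously into $\cH^\infty$.
\end{itemize}

\section{Representations on tube domains}\label{sec:2}

In this section we set up the objects appearing in the theorem. Our reference for Jordan algebras and tube domains is \cite[Chs.~II, III, X]{FK94}.

Let $E$ be a euclidean Jordan algebra, not necessarily simple, with unit $\be$, open positive cone $E_+$, multiplication operators $L(x)$ and quadratic representation $P(x)=2L(x)^2-L(x^2)$. Every $x\in E$ has a spectral decomposition $x=\sum_k t_kc_k$ with orthogonal idempotents $c_k$ adding up to $\be$. The operators $L(c_k)$ commute, and $x\in E_+$ means that all $t_k$ are positive. We put $f(x):=\sum_k f(t_k)c_k$, write $|x|:=\max_k|t_k|$ for the spectral norm, and recall that
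\begin{equation}\label{eq:Pexp}
P(y)=e^{2L(\log y)}\quad\text{for}\quad y\in E_+.
\end{equation}
The tube domain is $\cT:=E+iE_+$. By the Identity Theorem, a holomorphic function on $\cT$ is determined by its values on any non-empty open subset of $iE_+$.

\subsection{The group $G$ and the semigroup $S$}

Let $G$ be the simply connected covering group of $\Aut(\cT)_0$; it is called $\widetilde G$ in \cite{NO21}. The Lie algebras $\g$ obtained in this way are the direct sums of simple hermitian Lie algebras of tube type. The element $h\in\g$ with $\exp(th).z=e^tz$ defines a grading $\g=\g^1\oplus\g^0\oplus\g^{-1}$ by the eigenspaces of $\ad h$, and $\g^{\pm1}$ generate $\g$. Here $\fh:=\g^0\supseteq L(E)$ is the Lie algebra of the group of linear automorphisms of $E_+$. There are linear isomorphisms $X_\pm\colon E\to\g^{\pm1}$ such that $n_\pm(x):=\exp X_\pm(x)$ act by
\[ n_+(x).z=z-x\quad\text{and}\quad n_-(x).z=(z^{-1}-x)^{-1}. \]
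For $T\in\fh$ and $x,y\in E$, the brackets are
\begin{equation}\label{eq:br}
\begin{gathered}
{}[T,X_+(x)]=X_+(Tx),\qquad [T,X_-(y)]=-X_-(T^\top y),\\
{}[X_+(x),X_-(y)]=2L(xy)+2[L(x),L(y)].
\end{gathered}
\end{equation}
Let $\tau_G$ be the involution of $G$ which induces $(-1)^k$ on $\g^k$. As $G$ is simply connected, its group of fixed points $H$ is connected (\cite[Thm.~IV.3.4]{Lo69}), and the Lie algebra of $H$ is $\fh$. We put $A:=\exp(\R h)$ and $N^-:=n_-(E)$. The map
\begin{equation}\label{eq:cell}
E\times H\times E\to G,\qquad (x,a,y)\mapsto n_+(x)\,a\,n_-(y)
\end{equation}
is a diffeomorphism onto an open subset. Indeed, it is regular because of the grading. It is injective because $n_+(x)=an_-(y)$ implies $x=y=0$, as we see by letting both sides act on~$h$.

With the open cones $C_\pm^0:=X_\pm(E_+)$, we define\footnote{The sign in the action of $n_+(x)$ is dictated by the convention of \cite[\S\S 1,3]{NO21} that the elements of $C_+$ have positive energy. For functions on $E+iE_+$, this holds for the translations $F\mapsto F(\cdot+tx)$, $x\in E_+$. The opposite sign would exchange $S$ and $S^{-1}$.}
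\[ S:=H\exp(C_+^0+C_-^0)\quad\text{and}\quad S_\pm:=n_\pm(E_+). \]
The sets $S_\pm$ are semigroups normalized by $H$.

\begin{lem}\label{lem:S}
We have $S=HS_+S_-=HS_-S_+$. This is an open connected subsemigroup of $G$ with $1\in\overline S$ and $\tau_G(S)=S^{-1}$.
\end{lem}

\begin{proof}
For $s=\sinh t$, $c=\cosh t$ and $d=\operatorname{diag}(c^{1/2},c^{-1/2})$, we have
\[
\exp\begin{pmatrix}0&t\\t&0\end{pmatrix}
=d^{-1}\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}d^{-1}
=d\begin{pmatrix}1&0\\s&1\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}d.
\]
By continuity in $t$, these relations lift to the universal covering group of $\SL_2(\R)$. Let $x=\sum_kt_kc_k\in E_+$. By \eqref{eq:br}, the pairs $X_\pm(c_k)$ are standard generators of mutually commuting copies of $\mathfrak{sl}_2(\R)$. Hence the three elements
\begin{equation}\label{eq:three}
\exp(X_+(x)+X_-(x)),\quad n_+(\sinh x)n_-(\sinh x),\quad n_-(\sinh x)n_+(\sinh x)
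\end{equation}
lie in the same $H$-double coset.

The adjoint action of $H$ on $C_+^0\times C_-^0\cong E_+\times E_+$ is $a.(x,y)=(ax,(a^\top)^{-1}y)$. Every orbit meets the diagonal: $P(y^{1/2})$ moves $(x,y)$ to a pair $(u,\be)$, and $P(u^{-1/4})$ moves this pair to $(u^{1/2},u^{1/2})$. Since $\sinh$ is a bijection of $E_+$, the sets $S$, $HS_+S_-$ and $HS_-S_+$ are therefore the unions, over $x\in E_+$, of the double cosets of the first, second and third element in \eqref{eq:three}. So they coincide.

Now $S=S_+HS_-$ is open by \eqref{eq:cell}, it is connected, and $1\in\overline S$. Finally,
\[ SS=S_+(HS_-S_+)S_-=S_+(HS_+S_-)S_-\subseteq S \]
and $\tau_G(S)=HS_+^{-1}S_-^{-1}=(HS_-S_+)^{-1}=S^{-1}$.
\end{proof}

\subsection{The antiunitary representation}\label{subsec:rep}

Let $H_\C\subseteq\GL(E_\C)$ be the connected group with Lie algebra $\fh_\C$, and let $\widetilde H_\C$ be its universal covering group. We fix a holomorphic representation $\rho\colon\widetilde H_\C\to\GL(\cK)$ on a Hilbert space $\cK$ and a conjugation $J_\cK$ on $\cK$ such that
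\[ \dd\rho(T)^*=\dd\rho(T^\top)\quad\text{and}\quad J_\cK\,\dd\rho(T)=\dd\rho(T)J_\cK\quad\text{for}\quad T\in\fh. \]
We put $\cK_\R:=\Fix(J_\cK)$ and $\Lambda:=\dd\rho(h)$. The operator $\Lambda$ is bounded and selfadjoint, and it commutes with $J_\cK$ and with $\rho(\widetilde H_\C)$.

The $H_\C$-valued maps $(z,w)\mapsto P\big(\frac{z-\overline w}{2i}\big)$ on $\cT\times\cT$ and $(g,z)\mapsto\dd g(z)$ on $G\times\cT$ have unique continuous lifts to $\widetilde H_\C$ with value $1$ in $(i\be,i\be)$ and $(1,i\be)$, respectively. Composing them with $\rho$, we obtain a kernel $Q(z,w)$ and a cocycle $j(g,z)$. We have $j(n_+(x),z)=\1$. For $a\in H$, the operator $\rho(a):=j(a,z)$ does not depend on $z$, and it preserves $\cK_\R$ because it is a product of operators $e^{\dd\rho(T)}$, $T\in\fh$.

The hypothesis of the theorem is that $\rho$ is {\it $\cT$-positive}, i.e., that $Q$ is positive definite. The theorem concerns the Hilbert space $\cH\subseteq\Hol(\cT,\cK)$ whose point evaluations satisfy $\ev_z\ev_w^*=Q(z,w)$, and the antiunitary representation of $G\rtimes\{1,\tau_G\}$ on $\cH$ given by
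\begin{equation}\label{eq:U}
(U(g)^{-1}F)(z)=j(g,z)^{-1}F(g.z),\qquad (JF)(z)=J_\cK F(-\overline z),
\end{equation}
where $J=U(\tau_G)$. With $U_t:=U(\exp th)$, we have in particular
\begin{equation}\label{eq:aff}
(U(n_+(x))F)(z)=F(z+x)\quad\text{and}\quad (U_tF)(z)=e^{t\Lambda}F(e^{-t}z).
\end{equation}
We write $\sV$ for the standard subspace with modular conjugation $J$ and modular group $\Delta^{-it/2\pi}=U_t$.

\subsection{Boundary values and the net}

\begin{lem}\label{lem:bd}
Every $F\in\cH^\infty$ extends continuously to $\overline\cT$, and the map $\cH^\infty\to\cK$, $F\mapsto F(0)$, is continuous.
\end{lem}

\begin{proof}
Choose $m\in\N$ with $\|\dd\rho(L(u))\|\le m|u|$ for all $u\in E$. For $w=x+iy\in\cT$, we obtain from \eqref{eq:Pexp}
\[ \|\ev_w\|^2=\|Q(w,w)\|=\|e^{2\dd\rho(L(\log y))}\|\le e^{2m|\log y|}. \]
For $z\in\overline\cT$ and $0<t\le1$, the spectral values of $\Im z+t\be$ lie in $[t,1+|\Im z|]$, so that
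\begin{equation}\label{eq:growth}
t^m\|\ev_{z+it\be}\|\le(1+|\Im z|)^m.
\end{equation}
By \eqref{eq:aff}, $D:=-i\,\dd U(X_+(\be))$ acts on $\cH^\infty$ as $-i$ times the derivative in the direction $\be$. For $z\in\cT$, Taylor's formula for $t\mapsto F(z+it\be)$ at $t=1$ thus reads
\[ F(z)=\sum_{k=0}^m\frac{(D^kF)(z+i\be)}{k!}+\frac1{m!}\int_0^1t^m(D^{m+1}F)(z+it\be)\,dt. \]
By \eqref{eq:growth} and dominated convergence, the right hand side is defined and continuous on $\overline\cT$. Its norm in $z=0$ is at most $\sum_{k=0}^{m+1}\|D^kF\|$.
\end{proof}

\begin{defn}
By Lemma~\ref{lem:bd}, each $\xi\in\cK$ defines a distribution vector $\ev_0^\xi(F):=\la F(0),\xi\ra$. Smearing it with $\phi\in C_c^\infty(G,\R)$ yields the vector $v(\phi,\xi)=U^{-\infty}(\phi)\ev_0^\xi\in\cH$ determined by
\begin{equation}\label{eq:v}
\la F,v(\phi,\xi)\ra=\la(U(\phi)^*F)(0),\xi\ra\quad\text{for}\quad F\in\cH.
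\end{equation}
We put
\[ \sE:=\{\xi\in\cK\colon e^{-\pi i\Lambda}\xi=J_\cK\xi\}=e^{\pi i\Lambda/2}\cK_\R \]
and, for an open subset $\cO\subseteq G$,
\[ \sV(\cO):=\overline{\operatorname{span}_\R\{v(\phi,\xi)\colon\phi\in C_c^\infty(\cO,\R),\ \xi\in\sE\}}. \]
This is the subspace $\sH_\sE(\cO)$ of \cite{NO21}.
\end{defn}

The net is clearly isotone, and $U(g)U(\phi)=U(\phi(g^{-1}\cdot))$ implies
\begin{equation}\label{eq:cov}
U(g)\sV(\cO)=\sV(g\cO)\quad\text{for}\quad g\in G.
\end{equation}

\section{Wick rotation of entire vectors}\label{sec:3}

We call $F\in\cH$ {\it entire} if it lies in the domain of all powers of $\Delta$. Then $U_\zeta F:=\Delta^{-i\zeta/2\pi}F$ is holomorphic in $\zeta\in\C$, and $JU_\zeta F=U_{\overline\zeta}JF$. For any $F\in\cH$, the averages $\sqrt{n/\pi}\int_\R e^{-nt^2}U_tF\,dt$ are entire and converge to $F$. Since the weights are real, we have:
\begin{itemize}
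\item[(D)] In every closed $U(A)$-invariant real subspace of $\cH$, the entire vectors are dense.
\end{itemize}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:wick}
If $\cO\subseteq S_+HN^-$ is a non-empty open subset with $A\cO=\cO$, then $\sV(\cO)=\sV$.
\end{prop}

\begin{proof}
The closed real subspaces $\sV'$ and $\sV(\cO)'$ are $U(A)$-invariant. By (D), it suffices to show that they contain the same entire vectors. So let $F$ be entire and put $\Phi:=U_{-\pi i/2}F\in\cH$. The relation $F\in\sV'$ means that $JF=U_{-\pi i}F$, and $J\Phi=U_{\pi i/2}JF$. Hence
\begin{equation}\label{eq:first}
F\in\sV'\quad\Longleftrightarrow\quad J\Phi=\Phi.
\end{equation}
We show that $F\in\sV(\cO)'$ is equivalent to the same condition.

\smallskip
\nin{\bf Step 1:} Let $z=-x+iy$ with $x,y\in E_+$. For $\zeta=r-is$ with $r\in\R$ and $0\le s\le\pi/2$, we have $\Im(e^\zeta z)=e^r(x\sin s+y\cos s)\in E_+$. The function $\zeta\mapsto e^{-\zeta\Lambda}(U_\zeta F)(e^\zeta z)$ is therefore holomorphic on a neighborhood of this strip. By \eqref{eq:aff}, it is constant on $\R$, hence on the strip. Comparing its values in $0$ and $-\pi i/2$, we find
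\begin{equation}\label{eq:wick}
F(z)=e^{\pi i\Lambda/2}\Phi(-iz)\quad\text{for}\quad z\in-E_++iE_+.
\end{equation}

\nin{\bf Step 2:} We use the coordinates \eqref{eq:cell} to write $g\in\cO$ as $g=n_+(x_g)a_gn_-(y_g)$, where $x_g\in E_+$. For $t>0$ and $d_t:=\exp((\log t)h)$, we have $n_-(y)d_t=d_tn_-(ty)$, and $\rho(d_t)=t^\Lambda$ commutes with all values of $j$. With the cocycle identity, this gives
\[ g.(it\be)=-x_g+t\,a_g\big(n_-(ty_g).i\be\big),\qquad j(g,it\be)=\rho(a_g)\,j(n_-(ty_g),i\be). \]
For $t\to0$, it follows that $g.(it\be)\to-x_g$ and $j(g,it\be)\to\rho(a_g)$, uniformly for $g$ in a compact subset of $\cO$. In particular, \eqref{eq:wick} applies to $z=g.(it\be)$ for small $t$, and $-iz$ tends to the {\it interior} point $ix_g\in\cT$. For $\phi\in C_c^\infty(\cO,\R)$ and $\eta\in\cK_\R$, we thus obtain from \eqref{eq:v} and \eqref{eq:U}
\begin{align*}
\la F,v(\phi,e^{\pi i\Lambda/2}\eta)\ra
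&=\lim_{t\to0+}\int_G\phi(g)\big\la j(g,it\be)^{-1}F(g.(it\be)),e^{\pi i\Lambda/2}\eta\big\ra\,dg\\
&=\int_G\phi(g)\big\la\rho(a_g)^{-1}\Phi(ix_g),\eta\big\ra\,dg.
\end{align*}

\nin{\bf Step 3:} We have $F\in\sV(\cO)'$ if and only if all these integrals are real. As $\rho(H)$ preserves $\cK_\R$, this means that $\Phi(ix_g)\in\cK_\R$ for every $g\in\cO$. Since $(J\Phi)(ix)=J_\cK\Phi(ix)$, it says that the holomorphic functions $J\Phi$ and $\Phi$ agree on the non-empty open subset $\{ix_g\colon g\in\cO\}$ of $iE_+$. This is equivalent to $J\Phi=\Phi$, and \eqref{eq:first} completes the proof.
\end{proof}

\section{Nets of standard subspaces}\label{sec:4}

It remains to verify cyclicity and to collect the consequences of Proposition~\ref{prop:wick}.

\subsection{The Reeh--Schlieder property}

\begin{lem}\label{lem:RS}
For every non-empty open subset $\cO\subseteq G$, the subspace $\sV(\cO)$ is cyclic.
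\end{lem}

\begin{proof}
By \eqref{eq:cov}, we may assume that $BB\subseteq\cO$ for an open identity neighborhood $B$. Let $F\in\cH$ be orthogonal to $\sV(\cO)$, let $\phi\in C_c^\infty(B,\R)$, and put $F_\phi:=U(\phi)^*F\in\cH^\infty$. If $n_+(x)\in B$, then $U(\phi)U(n_+(x))=U(\psi)$ for some $\psi\in C_c^\infty(\cO,\R)$, so that
\[ \la F_\phi(-x),\xi\ra=\la(U(\psi)^*F)(0),\xi\ra=\la F,v(\psi,\xi)\ra=0\quad\text{for}\quad\xi\in\sE. \]
As $\sE+i\sE=\cK$, the function $F_\phi$ vanishes on a $0$-neighborhood of $E$. For $y\in E_+$, the function $\zeta\mapsto F_\phi(\zeta y)$ is continuous on the closed upper half plane (Lemma~\ref{lem:bd}), holomorphic in its interior, and zero on a real interval. By Schwarz reflection it vanishes. Hence $F_\phi$ vanishes on $iE_+$, and thus $F_\phi=0$. Letting $\phi$ run through an approximate identity, we get $F=0$.
\end{proof}

\subsection{The main theorem}

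Let $S_\sV:=\{g\in G\colon U(g)\sV\subseteq\sV\}$ and write $S_\sV^0$ for the interior of this semigroup. The unitary operator $e^{-\pi i\Lambda}$ commutes with all values of $Q$ and $j$. Therefore
\[ (ZF)(z):=e^{-\pi i\Lambda}F(z) \]
defines a unitary operator on $\cH$ which commutes with $U(G)$. It satisfies $JZJ=Z^{-1}$.

\begin{thm}\label{thm:main}
{\rm(Neeb--\'Olafsson)} For every $\cT$-positive representation $(\rho,\cK)$ as in Subsection~\ref{subsec:rep}, we have:
\begin{itemize}
\item[\rm(a)] $S$ is an open connected subsemigroup of $G$, and $\sV(S)=\sV$.
\item[\rm(b)] The open subsemigroup $S_\sV^0$ contains $S$, and $\sV(S_\sV^0)=\sV$.
\item[\rm(c)] $\sV(\cO)$ is cyclic for every non-empty open subset $\cO\subseteq G$. For $g\in G$, the net satisfies:
\begin{itemize}
\item[\rm(I)] $\sV(\cO_1)\subseteq\sV(\cO_2)$ for $\cO_1\subseteq\cO_2$.
\item[\rm(Cov)] $\sV(g\cO)=U(g)\sV(\cO)$.
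\item[\rm(BW)] $\sV(gS)$ is standard, with
\[ \Delta_{\sV(gS)}^{-it/2\pi}=U(\exp t\Ad(g)h)\quad\text{and}\quad J_{\sV(gS)}=U(g\tau_G(g)^{-1})J. \]
\item[\rm(Inv)] $\sV(gS)'=Z\,\sV(gS^{-1})=Z\,\sV(g\tau_G(S))$. This relation holds without the factor $Z$ if and only if $e^{2\pi i\Lambda}=\1$.
\end{itemize}
\item[\rm(d)] If $\cO\ne\emptyset$ is open and contained in some $gS$, then $\sV(\cO)$ is standard.
\item[\rm(e)] If $\cO\supseteq S$ is open, $A\cO S\subseteq\cO$, and $\sV(\cO)$ is standard, then $\cO\subseteq S_\sV^0$. For $g\in S^{-1}\setminus S_\sV$, the subspace $\sV(AgS)$ is not standard. The subspace $\sV(G)$ is not standard unless $U(G)=\{\1\}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) follows from Lemma~\ref{lem:S} and Proposition~\ref{prop:wick}, because $AS=S=S_+HS_-$.

\smallskip
\nin(b) For $s\in S$, we have $U(s)\sV=\sV(sS)\subseteq\sV(S)=\sV$. Hence $S\subseteq S_\sV^0$ and $\sV\subseteq\sV(S_\sV^0)$. If $g\in S_\sV^0$, then $gs^{-1}\in S_\sV$ for some $s\in S$, since $1\in\overline S$. So the open sets $bS$, $b\in S_\sV$, cover $S_\sV^0$. They satisfy $\sV(bS)=U(b)\sV\subseteq\sV$, and a partition of unity yields $\sV(S_\sV^0)\subseteq\sV$.

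\smallskip
\nin(c) Cyclicity is Lemma~\ref{lem:RS}, (I) is clear, and (Cov) is \eqref{eq:cov}. The modular objects of $\sV(gS)=U(g)\sV$ are those of $\sV$, conjugated by $U(g)$. This is (BW).

For (Inv), let $\phi\in C_c^\infty(G,\R)$ and $\xi\in\sE$. We have $JU(\phi)J=U(\phi\circ\tau_G)$, and $(JF)(0)=J_\cK F(0)$ for $F\in\cH^\infty$. So \eqref{eq:v} gives
\[ Jv(\phi,\xi)=v(\phi\circ\tau_G,J_\cK\xi)=v(\phi\circ\tau_G,e^{-\pi i\Lambda}\xi)=Zv(\phi\circ\tau_G,\xi). \]
Therefore $\sV'=J\sV(S)=Z\sV(\tau_G(S))=Z\sV(S^{-1})$, and we apply $U(g)$. The factor $Z$ can be omitted if and only if $Z$ preserves $\sV'$, or equivalently $\sV$. As $Z$ commutes with $\Delta$, this means that $Z=JZJ=Z^{-1}$. Since $\ev_{i\be}\ev_{i\be}^*=\1$, the map $\ev_{i\be}$ is surjective, so that $Z^2=\1$ is equivalent to $e^{2\pi i\Lambda}=\1$.

\smallskip
\nin(d) $\sV(\cO)$ is cyclic and contained in the separating subspace $\sV(gS)$.

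\smallskip
\nin(e) We first show that $\sV(\cO S)=\sV$. The subspace $\sH:=\sV(A\cO S)$ is $U(A)$-invariant, and it is separating because $A\cO S\subseteq\cO$. As $\cO$ is open and $1\in\overline S$, we have $\cO S\supseteq\cO\supseteq S$, so that $\sV\subseteq\sV(\cO S)\subseteq\sH$. An entire vector $F\in\sH$ lies in the domain of $\Delta^{1/2}$, so that $F=F_1+iF_2$ with $F_1,F_2\in\sV$. Then $iF_2\in\sH\cap i\sH=\{0\}$, and thus $F\in\sV$. Now (D) gives $\sH=\sV$.

For $g\in\cO$, it follows that $U(g)\sV=\sV(gS)\subseteq\sV(\cO S)=\sV$. Hence $\cO\subseteq S_\sV^0$.

For $g\in S^{-1}$, the set $\cO:=AgS$ contains $gg^{-1}S=S$ and satisfies $A\cO S\subseteq\cO$. If $\sV(\cO)$ is standard, then $U(g)\sV\subseteq\sV(\cO)\subseteq\sV(\cO S)=\sV$, i.e., $g\in S_\sV$.

If $\sV(G)$ is standard, then $S_\sV=G$. Hence every $U(g)$ maps $\sV$ onto itself and commutes with $J$. This gives $U(n_\pm(x))=U(n_\pm(-x))$, i.e., $U(n_\pm(2x))=\1$, for all $x\in E$. These elements generate $G$, so that $U(G)=\{\1\}$.
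\end{proof}

\begin{rem}
For $R=H$ and $R=HN^-$, Proposition~\ref{prop:wick} also applies to $\cO=SR$. This is the Bisognano--Wichmann property for the induced nets on the Cayley type space $G/H$ and on the Jordan space-time $G/HN^-$ (\cite[\S 5.2]{NO21}).
\end{rem}

\subsection{Examples: the two corrections}

The exception in (e) occurs. If $\rho$ is trivial, then $\cH=\cK$ consists of constant functions and $\sV(G)=\cK_\R$ is standard.

To see that the twist in (Inv) is needed, let $E=\R$, $\cK=\C$ and $\Lambda=-\frac12$. Then
\[ Q(z,w)=\frac{2i}{z-\overline w}=2\int_0^\infty e^{i\lambda(z-\overline w)}\,d\lambda \]
is positive definite, $\cH$ is the Hardy space of the upper half plane, and $Z=i\1$. Hence $\sV(S)'=i\sV(S^{-1})$. As this subspace is standard, $\sV(S)'$ and $\sV(S^{-1})$ intersect only in $0$. This reflects the fact that the two-point function $Q(x,y)$ is purely imaginary for real $x\ne y$.

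On the other hand, no twist is needed if $U$ factors through $\Aut(\cT)_0$. The elements $r_t:=\exp\big(\frac t2(X_-(\be)-X_+(\be))\big)$ fix $i\be$ and have the differential $e^{it}\1$ in this point. So $r_{2\pi}$ acts trivially on $\cT$, with $j(r_{2\pi},\cdot)=e^{2\pi i\Lambda}$. This shows that $U(r_{2\pi})=Z^{-2}$, which equals $\1$ for such representations.

\appendix

\section{Standard subspaces}\label{app}

We have used the following basic facts from \cite{Lo08}. For a standard subspace $\sV$, the closed operator $F_1+iF_2\mapsto F_1-iF_2$ on $\sV+i\sV$ has the polar decomposition $J\Delta^{1/2}$. In particular, $\sV+i\sV$ is the domain of $\Delta^{1/2}$. Moreover:
\begin{itemize}
\item The assignment $\sV\mapsto\big(J,(\Delta^{-it/2\pi})_{t\in\R}\big)$ is a bijection from the standard subspaces onto the pairs consisting of a conjugation and a continuous unitary one-parameter group commuting with it.
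\item $\sV=\Fix(J\Delta^{1/2})$ and $\sV'=J\sV=\Fix(J\Delta^{-1/2})$.
\item For a unitary operator $W$, the modular objects of $W\sV$ are $WJW^{-1}$ and $W\Delta W^{-1}$. Hence $W\sV=\sV$ if and only if $W$ commutes with $J$ and $\Delta$.
\end{itemize}

\end{document}
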